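# Sharp convergence rates for attractors in thin domains with arbitrarily oscillating boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereira proved upper semicontinuity of the attractors of a reaction–diffusion equation in a planar thin domain whose boundaries oscillate with periods $\epsilon$ and $\epsilon^\alpha$, $\alpha>1$. We prove that, if the limiting equilibria are hyperbolic, the two-sided distance between the attractors is $O(\epsilon^{\min(1,\alpha-1)})$. The estimate holds in $L^\infty$ and in the energy norm with a corrector, and the exponent is optimal for every $\alpha>1$. It follows from a theorem for arbitrary boundary profiles, with no periodicity and no bound on slopes. The method also removes the logarithm from the Arrieta–Santamaría rate for non-oscillating thin domains.

## 1. Introduction

### Setting

Fix $0<2b\le B$. We call $g,h:[0,1]\to[2b,B]$ *admissible* if they are continuous except for finitely many jumps, where they take the smaller one-sided limit. They may depend on $\epsilon\in(0,1/10]$ in any way. Stretching the thin domain $\{-\epsilon g<y<\epsilon h\}$ gives
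$$\Omega=\{0<x<1,\ -g(x)<y<h(x)\},\qquad \nabla_\epsilon=(\partial_x,\epsilon^{-1}\partial_y),\qquad a(u,v)=\int_\Omega\nabla_\epsilon u\cdot\nabla_\epsilon v .$$
Let $L$ be the operator in $Z=L^2(\Omega)$ with form $a(u,v)+(u,v)$ on $H^1(\Omega)$.

For measurable $p,q:(0,1)\to[4b,2B]$, let $L_0v=-p^{-1}(qv')'+v$ in $Z_0=L^2(p\,dx)$, with Neumann conditions. Put $(Ev)(x,y)=v(x)$ and $Mu=E^*u=p^{-1}\int u\,dy$. Unmarked norms are $L^2$ norms or the corresponding operator norms. We compare
$$u_t+Lu=f(u)\qquad\text{and}\qquad v_t+L_0v=f(v).$$
As in [P], after the usual truncation, $f\in C^2$ and $f,f',f''$ are bounded.

Both equations are gradient systems. Let $\mathcal K_\epsilon$ and $\mathcal K_0$ be their sets of solutions that are defined and bounded for all $t\in\mathbb R$. The global attractors $\mathcal A_\epsilon$ and $\mathcal A_0$ consist of the values of these solutions. An equilibrium $\varphi$ of the limit equation is *hyperbolic* if $L_0-f'(\varphi)$ is invertible.

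### Previous results

Pereira [P] treats the profiles
$$g(x)=G(x,x/\epsilon^\alpha),\qquad h(x)=H(x,x/\epsilon),\qquad \alpha>1, \tag{1.1}$$
where $G,H$ have periods $l_g,l_h$ in the second variable. His main theorem gives upper semicontinuity of $\mathcal A_\epsilon$ in $D(L^\beta)$ for $\beta<1/2$, without a rate. The closest other results are the following.

* Arrieta, Carvalho, Pereira and Silva [ACPS] obtain qualitative convergence of attractors for one purely periodic boundary.
* Arrieta and Villanueva-Pesqueira [AV] treat weak oscillations, whose slopes tend to zero, including quasi-periodic ones.
* Pereira and Silva [PS1, PS2] obtain elliptic error estimates for one purely periodic boundary of period $\epsilon$, and correctors in the locally periodic case.
* For non-oscillating domains and hyperbolic equilibria, Arrieta and Santamaría [AS] prove the attractor rate $\epsilon|\log\epsilon|$ in the rescaled energy norm, improving on Hale and Raugel [HR]. Rates for domains with a cusp were recently obtained in [TLP].

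I know of no earlier attractor rate for highly oscillating thin domains.

### New results

For an interval $I\subset(0,1)$, let $\Omega_I=\Omega\cap\{x\in I\}$. Define its *resistance* by
$$R(I)=\sup\Big\{2(c_+-c_-)-\int_{\Omega_I}|\nabla_\epsilon v|^2\Big\}. \tag{1.2}$$
The supremum is over $v\in H^1(\Omega_I)$ that equal constants $c_-$ and $c_+$ near the left and right ends. Thus $R(I)/\epsilon$ is the extremal distance between the two cross-sections of the thin domain, and $|I|/2B\le R(I)\le |I|/4b$. Our error parameter is
$$\delta=\epsilon+\sup_x\Big|\int_0^x(g+h-p)\Big|+\sup_x\Big|R((0,x))-\int_0^x\frac1q\Big|.$$

Write $\bar v(x)=\frac1{2b}\int_{-b}^bv\,dy$ and $\ell_{(s,t)}(v)=\bar v(t)-\bar v(s)$. The *unit-current potential* $\rho\in H^1(\Omega)$ is defined, up to a constant, by
$$a(\rho,v)=\ell_{(0,1)}(v)\qquad\text{for all }v\in H^1(\Omega).$$
We measure errors by
$$\mathsf d(u,v)=\|u-Ev\|_{L^\infty(\Omega)}+\|\nabla_\epsilon u-qv'\,\nabla_\epsilon\rho\|_{L^2(\Omega)}.$$

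**Theorem 1 (arbitrary profiles).**

(a) $\|L^{-1}-EL_0^{-1}M\|\le C\delta$, where $C$ depends only on $b,B$.

(b) For fixed $p,q,f$, we have $\sup_{u\in\mathcal A_\epsilon}\inf_{v\in\mathcal A_0}\mathsf d(u,v)\to0$ as $\delta\to0$.

(c) Suppose that all equilibria of the limit equation are hyperbolic. There are $C,\delta_0>0$, depending only on $b,B,p,q,f$, with the following property for $\delta\le\delta_0$. For every $u\in\mathcal K_\epsilon$ there is $v\in\mathcal K_0$, and for every $v\in\mathcal K_0$ there is $u\in\mathcal K_\epsilon$, such that
$$\sup_{t\in\mathbb R}\mathsf d(u(t),v(t))\le C\delta. \tag{1.3}$$
In particular, the two-sided Hausdorff distance between the attractors is at most $C\delta$. The equilibria of the two equations are in a bijection that preserves the existence of heteroclinic connections. The constants for (1.3) are uniform when $q$ ranges over a small $L^\infty$-neighbourhood of the given coefficient.

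**Theorem 2 (Pereira's domains).** Assume (1.1). On each of finitely many strips $[\xi_{i-1},\xi_i]\times\mathbb R$ covering $[0,1]\times\mathbb R$, let $G,H$ be continuous, and uniformly Lipschitz in the first variable. Put $G_*(x)=\min G(x,\cdot)$ and $Y(x)=\{0<z<l_h,\ -G_*(x)<y<H(x,z)\}$, and let
$$p(x)=\frac1{l_g}\int_0^{l_g}G(x,z)\,dz+\frac1{l_h}\int_0^{l_h}H(x,z)\,dz,\qquad q(x)=\frac1{l_h}\min_{\psi\ \text{periodic in }z}\int_{Y(x)}|\mathbf e_1+\nabla\psi|^2 .$$
Then $\delta\le C\epsilon^{\min(1,\alpha-1)}$.

These are the coefficients of [P], and the hypothesis is weaker than hypothesis (H) there. The attractors are uniformly bounded in $D(L^{1/2})$, so (b) recovers Pereira's upper semicontinuity by interpolation, and strengthens it with no extra assumption.

**Theorem 3 (sharpness).** Let $G,H$ be independent of their first variable. Let $\Delta_\epsilon$ be the Hausdorff distance in $L^2(\Omega)$ between $\mathcal A_\epsilon$ and $E\mathcal A_0$. For small $\epsilon$ the following hold, with $c>0$.

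(i) If $H$ is nonconstant, all limiting equilibria are hyperbolic, and one of them is nonconstant, then $\Delta_\epsilon\ge c\epsilon$.

(ii) If $1<\alpha<2$, $H$ is constant and $G$ is nonconstant, then $\Delta_\epsilon\ge c\epsilon^{\alpha-1}$ for a Chafee–Infante nonlinearity with hyperbolic equilibria.

**Corollary 4.**

(i) Every admissible family has a sequence $\epsilon_n\to0$ along which $\delta\to0$ for some $p,q$.

(ii) Let $g=G(x/\epsilon)$ and $h=H(x/\epsilon)$, where $(G,H)$ is a stationary ergodic process with continuous paths in $[2b,B]^2$. Then $\delta\to0$ almost surely, for deterministic constants $p,q$.

(iii) The factor $|\log\epsilon|$ can be deleted from [AS, Theorem 2.2], in every dimension.

The proofs adapt several classical ideas. These are harmonic coordinates from homogenization, Saint-Venant decay, positivity of exterior powers [KM, MN], and the link between transversality and shadowing [Pi, AS, ACT].

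## 2. The unit-current potential

Divide $(0,1)$ into $N=\lfloor1/\epsilon\rfloor$ equal intervals $I_j$, and put $|v|_j=\|\nabla_\epsilon v\|_{L^2(\Omega_{I_j})}$. The constants $C,\kappa>0$ may change from line to line. In Sections 2 and 3 they do not depend on $\epsilon,g,h$.

Poincaré's inequality on vertical segments and Jensen's inequality give
$$\int|v-\bar v|^2dy\le C\epsilon^2\int|\nabla_\epsilon v|^2dy,\qquad |\bar v'|^2\le C\int|\nabla_\epsilon v|^2dy\qquad\text{for a.e. }x. \tag{2.1}$$
Hence $a$ is coercive modulo constants, and $\rho$ exists. For a Lipschitz function $\chi(x)$, define
$$\chi\star v=\chi(v-\bar v)+\int_0^x\chi\bar v',\qquad\text{so that}\qquad\nabla_\epsilon(\chi\star v)=\chi\nabla_\epsilon v+\chi'(v-\bar v)\mathbf e_1. \tag{2.2}$$

**Lemma 5.** If $|a(u,v)|\le\sum_j\beta_j|v|_j$ for all $v\in H^1(\Omega)$, then $|u|_i^2\le C\sum_je^{-\kappa|i-j|}\beta_j^2$.

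*Proof.* Take $\chi=e^{-\kappa|Nx-i|}$ and $v=\chi\star u$. By (2.1) and (2.2),
$$a(u,v)\ge(1-C\kappa)\int\chi|\nabla_\epsilon u|^2,\qquad |v|_j\le Ce^{-\kappa|i-j|}|u|_j.$$
Choose $\kappa$ small and apply Cauchy–Schwarz. ∎

**Lemma 6.** We have $|\rho|_j^2\le C\epsilon$, and $\int\rho_x\,dy=1$ for a.e. $x$. For every interval $I$,
$$|R(I)-\ell_I(\rho)|\le C\epsilon .$$

*Proof.* The first claim is Lemma 5 with $\beta_j=C\sqrt\epsilon$. The second follows by testing with functions of $x$.

For the third we may assume $|I|>4\epsilon$. Put $W=\int_{\Omega_I}|\nabla_\epsilon\rho|^2$. A competitor $v$ in (1.2), extended by constants, satisfies $c_+-c_-=a(\rho,v)$. Hence $R(I)\le W$.

Let $\chi$ vanish within distance $\epsilon$ of $\mathbb R\setminus I$, equal $1$ at distance at least $2\epsilon$, and be affine in between. The competitor $v=\chi\star\rho$ has energy $W+O(\epsilon)$. Its jump $c_+-c_-$ equals $\int\chi\bar\rho'=\ell_I(\rho)+O(\epsilon)$, and also equals $a(\rho,v)=W+O(\epsilon)$. Thus $R(I)$, $W$ and $\ell_I(\rho)$ agree up to $O(\epsilon)$. ∎

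In particular, $R$ is additive over adjacent intervals up to $O(\epsilon)$, and $\chi\star\rho$ attains (1.2) up to $O(\epsilon)$.

The next lemma shows that $\ell_I(\rho)$ depends on the profiles in a local and Lipschitz way, however steep they are.

**Lemma 7.** Let $\Omega,\tilde\Omega$ be admissible, with potentials $\rho,\tilde\rho$. Put $\eta_j=\sup_{I_j}(|g-\tilde g|+|h-\tilde h|)$. If $|I|\le C\epsilon$ and $I$ meets $I_i$, then
$$|\ell_I(\rho)-\ell_I(\tilde\rho)|\le C\epsilon\sum_je^{-\kappa|i-j|}\eta_j .$$

*Proof.* Pass from $\Omega$ to $\Omega\cap\tilde\Omega$, and then to $\tilde\Omega$, changing the profiles on one $I_j$ at a time. It therefore suffices to treat domains $\tilde\Omega\subset\Omega$ that differ only over one $\bar I_j$.

For $\ell$ in the span of $\ell_{(0,1)}$ and $\ell_I$, put $Q(\ell)=\max_v(2\ell(v)-a(v,v))$. Define $\tilde Q(\ell)$ likewise, with maximiser $\tilde u_\ell$. These are quadratic forms, and their polarisations at $(\ell_{(0,1)},\ell_I)$ are $\ell_I(\rho)$ and $\ell_I(\tilde\rho)$. Restricting test functions shows that $\tilde Q-Q\ge0$.

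Let $0\le\chi\le1$ equal $1$ on $I_j$ and vanish outside $I_j$ and its neighbours, with $|\chi'|\le C/\epsilon$. Let $\Psi$ be the identity for $|y|\le b$, and set
$$\Psi(x,y)=\Big(x,\ \pm\Big(b+\frac{|y|-b}{1+\eta_j\chi(x)/b}\Big)\Big)\qquad\text{for }\pm y>b.$$
Since $\tilde g,\tilde h\ge2b$, we have $\Psi(\Omega)\subset\tilde\Omega$. In the variables $(x/\epsilon,y)$, the differential of $\Psi$ and its inverse are $\mathrm{Id}+O(\eta_j)$. Composition with $\Psi$ preserves $\ell$. Testing $Q$ with $\tilde u_\ell\circ\Psi$ therefore gives
$$0\le(\tilde Q-Q)(\ell)\le C\eta_j\sum_{|k-j|\le1}|\tilde u_\ell|_k^2 .$$
By Lemma 5, the right side is at most $C\eta_j\epsilon$ for $\ell=\ell_{(0,1)}$, and at most $C\eta_j\epsilon e^{-\kappa|i-j|}$ for $\ell=\ell_I$. Now apply Cauchy–Schwarz to the nonnegative form $\tilde Q-Q$. ∎

**Lemma 8.** Let $g,h$ be continuous and $l$-periodic, with $l\le C\epsilon$. Let $\psi$ attain
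$$q_\#=\frac1l\min_{\psi\ l\text{-periodic}}\int_{\text{one period}}|\nabla_\epsilon(x+\psi)|^2,$$
and put $\rho_\#=(x+\psi)/q_\#$. Then $|\rho-\rho_\#|_j^2\le C\epsilon e^{-\kappa\min(j,N-j)}$. Consequently $R(I)=|I|/q_\#+O(\epsilon)$ for every $I$.

*Proof.* We have $4b\le q_\#\le2B$, and so $|\rho_\#|_j^2\le C\epsilon$. Periodising test functions shows that $\rho_\#$ solves the homogeneous Neumann problem in the infinite channel. Its flux $\int\partial_x\rho_\#\,dy$ is therefore constant. Testing the cell problem with $\psi$ shows that the constant is $1$.

It follows that $a(\rho-\rho_\#,v)=0$ whenever $v$ is constant near each end of $\Omega$. For general $v$, subtract $\chi\star v$, where $\chi$ has compact support in $(0,1)$, equals $1$ on $I_2,\dots,I_{N-1}$, and satisfies $|\chi'|\le C/\epsilon$. This gives
$$|a(\rho-\rho_\#,v)|\le C\sqrt\epsilon\,(|v|_1+|v|_N).$$
Lemma 5 yields the decay estimate. Summing it gives $|\ell_I(\rho-\rho_\#)|\le C\epsilon$. Since $\bar\rho_\#$ increases by $l/q_\#$ over each period, Lemma 6 finishes the proof. ∎

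## 3. Elliptic estimates

Since $ME=(g+h)/p$ is not the identity, we use a mass-preserving identification of the two spaces. Put $\nu=\int_0^1p\big/\int_0^1(g+h)$. Define a bi-Lipschitz map $\tau$ of $[0,1]$ onto itself by $\int_0^{\tau(x)}p=\nu\int_0^x(g+h)$. Then $\nu=1+O(\delta)$ and $|\tau(x)-x|\le C\delta$. Set
$$Jv=E(v\circ\tau),\qquad Pk=\Big(\frac1{g+h}\int k\,dy\Big)\circ\tau^{-1}.$$
Both operators are uniformly bounded in every $L^r$, and
$$PJ=\mathrm{Id},\qquad P=\nu J^*,\qquad f(Jv)=Jf(v),\qquad P(k\,Jv)=v\,Pk. \tag{3.1}$$
From $|v(\tau(x))-v(x)|\le\int_{|s-x|\le C\delta}|v'(s)|\,ds$ we get
$$\|Jv-Ev\|\le C\delta\|v'\|. \tag{3.2}$$

**Proposition 9.** Let $u=L^{-1}k$ and $w=L_0^{-1}Pk$. Then
$$\|u-Jw\|+\|\bar u-w\|_\infty+\|\nabla_\epsilon u-qw'\nabla_\epsilon\rho\|\le C\delta\|k\|.$$

*Proof.* Let $\|k\|=1$. The flux $\sigma=qw'$ is bounded in $H^1_0(0,1)$. Let $s$ be its piecewise affine interpolant on the grid. Since $|\rho|_j^2\le C\epsilon$ and $s'$ is constant on each $I_j$, (2.1) gives
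$$\|s'\nabla_\epsilon\rho\|\le C,\qquad \|s'(\rho-\bar\rho)\|+\|(s-\sigma)\nabla_\epsilon\rho\|+\|s-\sigma\|\le C\epsilon. \tag{3.3}$$
Put $U=w(0)+s\star\rho$. Then
$$\bar U-w=\int_0^xs\,(\bar\rho'-1/q)+\int_0^x(s-\sigma)/q .$$
Integration by parts and Lemma 6 give $\|\bar U-w\|_\infty\le C\delta$. Hence also $\|U-Jw\|\le C\delta$.

Let $\|L^{1/2}v\|\le1$. Since $s(0)=s(1)=0$, we have $a(\rho,sv)=0$. Using (2.1), (3.3) and the unit flux, we obtain
$$a(U,v)=-\int_\Omega s'\rho_xv+O(\epsilon)=-\int_0^1s'\bar v+O(\epsilon)=\int_0^1\sigma\bar v'+O(\epsilon).$$
Moreover $\|v-J\bar v\|\le C\delta$, so
$$(U,v)=(w,\bar v)_{Z_0}+O(\delta),\qquad (k,v)=(Pk,\bar v)_{Z_0}+O(\delta).$$
The equation for $w$ now gives $a(U,v)+(U,v)-(k,v)=O(\delta)$. Thus $\|L^{1/2}(U-u)\|\le C\delta$. The three estimates follow from (2.1), (2.2) and (3.3). ∎

**Proof of Theorem 1(a).** Proposition 9 gives
$$\|L^{-1}-JL_0^{-1}P\|\le C\delta. \tag{3.4}$$
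By (3.2), $\|(J-E)L_0^{-1}\|\le C\delta$. Taking adjoints gives $\|L_0^{-1}(P-M)\|\le C\delta$. ∎

Our domains satisfy no uniform Sobolev inequality, so we obtain $L^\infty$ bounds from a barrier. Put $\omega(y)=By-y^2/2$. Integration by parts on vertical segments gives
$$a(\omega,\zeta)\ge\epsilon^{-2}\int_\Omega\zeta\qquad\text{if }0\le\zeta\in H^1(\Omega)\text{ and }\zeta=0\text{ for }y<0. \tag{3.5}$$

Let $S_j$ be the rectangle $\{|y|<b\}$ over $I_j$ and its neighbours, and let $c_j$ be the mean of $u$ on $S_j$. Sobolev norms on $S_j$ are taken in the variables $(x/\epsilon,y)$. Suppose that $a(u,v)=(F,v)$ for all $v$. In these variables $-\Delta u=\epsilon^2F$. Interior regularity in the strip $|y|<2b$, with even reflection at $x=0,1$, gives
$$\|u-c_j\|_{H^2(S_j)}\le C\Big(\epsilon^{1/2}\sum_{|k-j|\le2}|u|_k+\epsilon^{3/2}\|F\|_{L^2(\Omega)}\Big). \tag{3.6}$$

**Lemma 10.** If $a(u,v)=(F,v)$ for all $v$, then $\|u-\bar u\|_\infty\le C\epsilon\|F\|_\infty$.

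*Proof.* Let $|F|\le1$. Since $\int_\Omega F=0$,
$$(F,v)=(F,v-\bar v)-\int_0^1\Big(\int_{\Omega_{(0,x)}}F\Big)\bar v'(x)\,dx.$$
Lemma 5 gives $|u|_j^2\le C\epsilon$. By (3.6), $|u-c_j|\le C\epsilon$ on $S_j$.

The function $u$ is $C^1$ inside $\Omega$. Choose $x_\pm\in I_{j\pm1}$ with $\int u_y(x_\pm,y)^2dy\le C\epsilon^2$. Then $|u-c_j|\le K\epsilon$ on $S_j$ and on both vertical segments $x=x_\pm$, with a uniform $K$. For $j=1$ or $j=N$, take $x_-=0$ or $x_+=1$ respectively; no bound is needed there.

Let $\zeta=(u-c_j-K\epsilon-\epsilon^2\omega)_+$ on $\{x_-<x<x_+,\ y>0\}$, and $\zeta=0$ elsewhere. Then $\zeta\in H^1(\Omega)$, and (3.5) gives
$$a(\zeta,\zeta)=(F,\zeta)-\epsilon^2a(\omega,\zeta)\le0.$$
So $\zeta=0$. The same argument for $-u$ and for $y<0$ gives $|u-c_j|\le C\epsilon$ on $\Omega_{I_j}$. ∎

## 4. Proof of Theorem 2

Freezing the slow variable on each period gives $|\int_0^x(g+h-p)|\le C\epsilon$.

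The resistance $R(I)$ depends only on $\Omega_I$ and is additive up to $O(\epsilon)$. We may therefore treat each strip separately, extending $G,H$ constantly in the first variable. So assume that they are Lipschitz in that variable on all of $[0,1]$. Then $G_*$ is Lipschitz too.

We use three consequences of (1.2):

* enlarging the domain decreases $R$;
* a vertical dilation by $1+\eta$ changes $R$ by a factor $1+O(\eta)$;
* a shear $y\mapsto y+\gamma(x)$ with $|\gamma'|\le C$ changes $R$ by a factor $1+O(\epsilon)$.

Inclusion and dilation, applied to the cells $Y(x)$, likewise show that $q$ is Lipschitz. Put
$$\Omega^\flat=\{-G_*(x)<y<h(x)\},\qquad\theta=\epsilon^{\alpha-1}.$$

**Step 1: $R_{\Omega^\flat}(I)=\int_I1/q+O(\epsilon)$.** Let $I'=(x_0,x_0+l_h\epsilon)$ meet $I_i$. Compare $\Omega^\flat$ with the periodic domain whose profiles are $G_*(x_0)$ and $H(x_0,x/\epsilon)$. In Lemma 7 we have $\eta_j\le C\epsilon(1+|i-j|)$, and in Lemma 8 we have $q_\#=q(x_0)$. So the potential $\rho^\flat$ of $\Omega^\flat$ satisfies
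$$\Big|\ell_{I'}(\rho^\flat)-\frac{|I'|}{q(x_0)}\Big|\le C\epsilon^2+C\epsilon e^{-\kappa\min(i,N-i)} .$$
Sum over the periods contained in $I$ and use Lemma 6. The remaining part of $I$ contributes $O(\epsilon)$.

**Step 2: $|R_\Omega(I)-R_{\Omega^\flat}(I)|\le C(\epsilon+\theta)$.** Apply the shear $y\mapsto y+G_*(x)-2b$. Write
$$\tilde h=h+G_*-2b,\qquad k=g-G_*\ge0,\qquad \Omega^\eta=\{-2b-\eta<y<\tilde h\}.$$
Then $\Omega^\flat$ becomes $\Omega^0$, and $\Omega$ becomes $\tilde\Omega=\{-2b-k<y<\tilde h\}\supset\Omega^0$. These domains are admissible with $2B$ in place of $B$.

Every interval of length $l_g\epsilon^\alpha$ contains a point where $k\le\eta:=C\epsilon^\alpha$. Choose such points $x_n$, with gaps at most $2l_g\epsilon^\alpha$. By dilation, $R_{\Omega^\eta}(I)\ge R_{\Omega^0}(I)-C\eta$. It remains to prove
$$R_{\tilde\Omega}(I)\ge R_{\Omega^\eta}(I)-C(\epsilon+\theta). \tag{4.1}$$

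Let $\rho^\eta$ be the potential of $\Omega^\eta$, and let $y_0=-2b-\eta$ be its flat bottom. Reflect $\rho^\eta$ evenly across $y=y_0$. Interior estimates for harmonic functions and Lemma 6 give $|\nabla_\epsilon\rho^\eta|\le C$ for $y_0<y<0$ and $\epsilon<x<1-\epsilon$. Hence the near-maximiser $v=\chi\star\rho^\eta$ from Lemma 6 has energy at most $C(\theta+\epsilon)$ in the layer $y_0<y<y_0+\theta$.

Let $m_n$ be the mean of $v$ on $T_n=(x_n,x_{n+1})\times(y_0,y_0+\theta)$. Poincaré's inequality on this rectangle gives
$$\|v-m_n\|_{L^2(T_n)}\le C\epsilon\theta\|\nabla_\epsilon v\|_{L^2(T_n)}.$$
For $x_n<x<x_{n+1}$ and $s>0$, extend $v$ by
$$v(x,y_0-s)=m_n+(1-s/\theta)_+\big(v(x,y_0+s)-m_n\big).$$
Near the ends of $I$, where $v$ is constant, extend it by that constant.

The slits $\{x_n\}\times(-\infty,y_0]$ lie outside $\tilde\Omega$, so the extended function is a competitor for $R_{\tilde\Omega}(I)$. The added energy is at most $C\sum_n\|\nabla_\epsilon v\|^2_{L^2(T_n)}\le C(\theta+\epsilon)$. This proves (4.1), and with it Theorem 2. ∎

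## 5. The linearised limit equation

The next lemma yields the transversality theorem of Henry [H] and Angenent [A]. We give a direct proof because our coefficients are only measurable.

**Lemma 11.** Let $V$ be bounded, with $V(t)\to V_\pm$ in $L^\infty(0,1)$ as $t\to\pm\infty$. Suppose that $L_0-V_\pm$ are invertible and have $i_\pm$ negative eigenvalues. If $w_t+L_0w=Vw$ has a nonzero solution bounded on $\mathbb R$, then $i_->i_+$.

*Proof.* After translating time and scaling, $\|w(0)\|=1$. Let $\lambda_1^\pm\le\lambda_2^\pm\le\cdots$ be the eigenvalues of $L_0-V_\pm$, and put $s_j^\pm=\sum_{i\le j}\lambda_i^\pm$. Let $\Phi_-$ and $\Phi_+$ be the evolution operators over $[-T,0]$ and $[0,T]$.

Identify the exterior power $\Lambda^jZ_0$ with $L^2$ of the simplex $\{0<x_1<\dots<x_j<1\}$, with weight $\prod_ip(x_i)$. The induced evolution is the parabolic equation with form
$$\int\sum_i\Big(\frac{q(x_i)}{p(x_i)}|\partial_i\Psi|^2+(1-V(t,x_i))\Psi^2\Big)\prod_mp(x_m)\,dx ,$$
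on $H^1$ functions vanishing on the faces $x_i=x_{i+1}$. The energy estimate gives, as $T\to\infty$,
$$\|\Lambda^j\Phi_\pm\|\le e^{-s_j^\pm T+o(T)}. \tag{5.1}$$

This is a real, uniformly elliptic mixed problem on a connected domain. Its evolution is positive and monotone in the potential, and the ground states $\Psi_\pm$ for $V_\pm$ are positive almost everywhere [O, Chapter 4]. Their eigenvalues are $s_j^\pm$. Comparing $V$ with $V_\pm-\|V(t)-V_\pm\|_\infty$, we get
$$(\Lambda^j\Phi_+\Lambda^j\Phi_-\Psi_-,\Psi_+)\ge e^{-(s_j^++s_j^-)T-o(T)}(\Psi_-,\Psi_+),\qquad(\Psi_-,\Psi_+)>0. \tag{5.2}$$
For $j=0$, (5.1) and (5.2) are trivial.

Suppose that $j:=i_-\le i_+$. Let $\iota$ be contraction with $w(0)$. Every $j$-vector $W$ satisfies
$$W=w(0)\wedge\iota W+\iota(w(0)\wedge W).$$
Take $W=\Lambda^j\Phi_-\Psi_-$. Then
$$\Lambda^j\Phi_+(w(0)\wedge\iota W)=w(T)\wedge\Lambda^{j-1}\Phi_+\iota W,\qquad w(0)\wedge W=\Lambda^{j+1}\Phi_-(w(-T)\wedge\Psi_-).$$
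Since $w$ is bounded, (5.1) yields
$$\|\Lambda^j\Phi_+W\|\le e^{-(s_j^++s_j^-)T+o(T)}\big(e^{\lambda_j^+T}+e^{-\lambda^-_{j+1}T}\big),$$
with the first term absent if $j=0$. But $\lambda_j^+<0<\lambda_{j+1}^-$, so this contradicts (5.2). ∎

Let $X=C_b(\mathbb R;Z)$ and $X_0=C_b(\mathbb R;Z_0)$. Define
$$\mathcal Gk(t)=\int_0^\infty e^{-sL}k(t-s)\,ds,$$
and define $\mathcal G_0$ likewise. Then $\mathcal K_\epsilon=\{u\in X:u=\mathcal Gf(u)\}$, and similarly for $\mathcal K_0$. Write $[\,\cdot\,]_\gamma$ for the Hölder seminorm in time. The spectral theorem gives, with universal constants,
$$\|L^{3/4}\mathcal Gk\|_X+[\mathcal Gk]_{1/2}\le C\|k\|_X,\qquad\|\partial_t\mathcal Gk\|_X\le C[k]_{1/2}. \tag{5.3}$$
The same holds for $\mathcal G_0$. Since $H^1(0,1)\subset L^\infty$, duality also gives
$$\|\mathcal G_0k\|_{X_0}\le C\sup_t\|k(t)\|_{L^1}. \tag{5.4}$$
By (5.3) and Arzelà–Ascoli, we have the following compactness property.

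**(C)** If $\|v^m-\mathcal G_0f(v^m)\|_{X_0}\to0$, then a subsequence converges in $C_{\rm loc}(\mathbb R;Z_0)$ to an element of $\mathcal K_0$.

This remains true if $\mathcal G_0$ is formed with coefficients $q_m\to q$ in $L^\infty$, because the semigroups then converge in norm for each $t>0$.

**Lemma 12.** Suppose that all limiting equilibria are hyperbolic. There are $\eta,K>0$ with the following property. If $\|v-\mathcal G_0f(v)\|_{X_0}\le\eta$ and $k\in X_0$, then
$$\zeta=\mathcal G_0(f'(v)\zeta+k)$$
has a solution with $\|\zeta\|_{X_0}\le K\|k\|_{X_0}$. The same holds if $q$ is replaced by any $\tilde q$ with $\|\tilde q-q\|_\infty\le\eta$.

*Proof.* Let $\Phi_n$ be the evolution operator of $\partial_t+L_0-f'(v)$ over $[n,n+1]$. Put $(\mathcal D\psi)_n=\psi_n-\Phi_n^*\psi_{n+1}$. We claim that, for small $\eta$ and uniformly in $v$ and $\tilde q$,
$$\|\psi\|_{\ell^\infty}\le C\|\mathcal D\psi\|_{\ell^\infty}\qquad\text{for all }\psi\in\ell^\infty(\mathbb Z;Z_0). \tag{5.5}$$

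Suppose not. Then there are $v^m,q_m$ with $\eta_m\to0$, and $\psi^m$ of norm one with $\mathcal D^m\psi^m\to0$. Translate time so that $\|\psi^m_0\|\ge1/2$. By (C), we may assume that $v^m\to v\in\mathcal K_0$ locally.

The potentials $f'(v^m)$ are uniformly bounded and converge in $C_{\rm loc}(\mathbb R;L^2)$. Evolution over a time $t\le1$ maps $L^2$ into $H^1\subset L^\infty$ with norm at most $Ct^{-1/2}$. Duhamel's formula and Gronwall's inequality therefore give $\Phi_n^m\to\Phi_n$ in norm, and $\Phi_n$ is compact. Pass to weak limits $\psi^m_n\rightharpoonup\psi_n$. The relation $\psi_n^m=(\Phi_n^m)^*\psi_{n+1}^m+o(1)$ makes the convergence strong. So the adjoint equation along $v$ has a nonzero bounded solution.

The system is gradient and has finitely many equilibria. Hence $v(t)$ converges uniformly to equilibria as $t\to\pm\infty$; let their indices be $i_\pm$. Lemma 11 with time reversed gives $i_+>i_-$. On the other hand, either $v$ is stationary and $i_-=i_+$, or Lemma 11 applied to $v_t$ gives $i_->i_+$. This contradiction proves (5.5).

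Apply (5.5) to the sequence $e^{-\kappa|n-m|}\psi_n$. For small $\kappa$ the commutator is absorbed, which gives
$$\|\psi_m\|\le C\sup_ne^{-\kappa|n-m|}\|(\mathcal D\psi)_n\|.$$
Summing over $m$ gives $\|\psi\|_{\ell^1}\le C\|\mathcal D\psi\|_{\ell^1}$. By Hahn–Banach, the system $\zeta_{n+1}-\Phi_n\zeta_n=k_n$ has a solution with $\|\zeta\|_{\ell^\infty}\le C\sup_n\|k_n\|$. Take $k_n$ to be the Duhamel integral of $k$ over $[n,n+1]$, and solve the differential equation between integer times. ∎

## 6. Proof of Theorem 1(b),(c) and Corollary 4

Lemmas 13–15 use the geometry only through (3.1), (3.4) and the $L^r$ bounds on $J$ and $P$. The second estimate in Lemma 13 is the step that avoids a logarithmic loss.

**Lemma 13.** For $k\in X$,
$$\|(\mathcal G-J\mathcal G_0P)k\|_X\le C\sqrt\delta\,\|k\|_X,\qquad \|(\mathcal G-J\mathcal G_0P)k\|_X\le C\delta\,(\|k\|_X+[k]_1).$$

*Proof.* The operators $A=L^{-1}$ and $\tilde A=JL_0^{-1}P$ are self-adjoint, with spectra in $[0,1]$. By (3.1),
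$$(z+L)^{-1}-J(z+L_0)^{-1}P=(1+zA)^{-1}(A-\tilde A)(1+z\tilde A)^{-1}.$$
This is $O(\delta)$ on the rays $z=-\frac12+re^{\pm3\pi i/4}$, $r\ge0$. Contour integration, together with the trivial bound, shows that $S(t)=e^{-tL}-Je^{-tL_0}P$ satisfies
$$\|S(t)\|\le Ce^{-t/2}\min(1,\delta/t).$$
Integrating gives the first estimate. The second follows from
$$(\mathcal G-J\mathcal G_0P)k(t)=(A-\tilde A)k(t)+\int_0^\infty S(s)\big(k(t-s)-k(t)\big)\,ds.\qquad∎$$

We need some time regularity. Along $u\in\mathcal K_\epsilon$ the Lyapunov functional is uniformly bounded, by (5.3). Hence $\int_{\mathbb R}\|u_t\|^2\le C$. The linearised equation gives $\|u_t(t)\|\le C\|u_t(s)\|$ for $t-1\le s\le t$. Thus
$$\|u_t\|_X\le C,\qquad u_t=\mathcal G(f'(u)u_t). \tag{6.1}$$
The same holds for $v\in\mathcal K_0$. By (5.3), $v_t$ is bounded in $H^1\subset L^\infty$ and is $\frac12$-Hölder in $Z_0$. Then $f'(v)v_t$ is $\frac12$-Hölder, so $v_{tt}$ is bounded in $Z_0$. Therefore
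$$\|v_t\|_\infty+[f'(v)v_t]_1\le C. \tag{6.2}$$

For $u\in\mathcal K_\epsilon$, put $v_*=\mathcal G_0Pf(u)$. Lemma 13, (6.1) and the identity $Pf(Jv_*)=f(v_*)$ give
$$\|u-Jv_*\|_X+\|v_*-\mathcal G_0f(v_*)\|_{X_0}\le C\delta. \tag{6.3}$$

**Lemma 14.** Assume hyperbolicity, and let $\delta$ be small. For each $u\in\mathcal K_\epsilon$ there is $v\in\mathcal K_0$ with $\|u-Jv\|_X\le C\delta$, and conversely. The constants are uniform for coefficients near $q$.

*Proof.* We use the Lyusternik–Graves iteration. Let $T$ be a bounded linear map such that every $y$ has a preimage of norm at most $K_1\|y\|$. Suppose that $\mathcal F-T$ has Lipschitz constant at most $1/(2K_1)$ on the closed ball $B(x_0,r)$, and that $2K_1\|\mathcal F(x_0)\|\le r$. Then $\mathcal F$ has a zero within $2K_1\|\mathcal F(x_0)\|$ of $x_0$. Indeed, solving $T(x_{n+1}-x_n)=-\mathcal F(x_n)$ halves the residual at each step.

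Given $u$, take
$$\mathcal F(v)=v-\mathcal G_0f(v),\qquad x_0=v_*,\qquad T=\mathrm{Id}-\mathcal G_0f'(v_*).$$
A preimage of $y$ is $y+\zeta$, where $\zeta$ comes from Lemma 12 with $k=f'(v_*)y$. On $B(v_*,r)$, the map $v\mapsto f(v)-f'(v_*)v$ is $Cr$-Lipschitz from $L^2$ to $L^1$, at each time. By (5.4), $\mathcal F-T$ is $Cr$-Lipschitz. Fix $r$ small and use (6.3).

Given $v$, take
$$\mathcal F(u)=u-\mathcal Gf(u),\qquad x_0=Jv,\qquad T=\mathrm{Id}-J\mathcal G_0f'(v)P.$$
Lemma 13 gives $\|\mathcal F(Jv)\|_X\le C\delta$. A preimage of $y$ is $y+J\zeta$, where $\zeta$ comes from Lemma 12 with $k=f'(v)Py$. By (3.1),
$$(T-\mathcal F)(u)=(\mathcal G-J\mathcal G_0P)f(u)+J\mathcal G_0P\big(f(u)-f'(Jv)u\big).$$
This map is $C(\sqrt\delta+r)$-Lipschitz on $B(Jv,r)$, so the iteration applies again. ∎

**Lemma 15.** If $u\in\mathcal K_\epsilon$, $v\in\mathcal K_0$ and $\|u-Jv\|_X\le C\delta$, then $\|Lu-JL_0v\|_X\le C\delta$.

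*Proof.* Put $\xi=u-Jv$. By the two equations, it suffices to bound $\xi_t$. Lemma 13 and (6.2) give $Jv_t=\mathcal GJ(f'(v)v_t)+O(\delta)$ in $X$. Subtract this from (6.1) and use $\|v_t\|_\infty\le C$. The result is
$$\xi_t=\mathcal G(f'(u)\xi_t)+O(\delta).$$
Compare $\xi_t(t)$ with its mean over $[t,t+s]$. By (5.3),
$$\|\xi_t\|_X\le 2s^{-1}\|\xi\|_X+C\sqrt s\,\|\xi_t\|_X+C\delta .$$
Fix $s$ small and absorb the middle term. ∎

**Lemma 16.** For small $\epsilon$, every $u\in\mathcal K_\epsilon$ satisfies $\|u\|_\infty+\|u_t\|_\infty\le C$.

*Proof.* The maximum principle gives $|u|\le\sup|f|$. Put $w=u_t$. By (6.1) and (5.3), $w$ is bounded in $D(L^{3/4})$.

By (2.1) and (3.6), restriction to $S_j$ is uniformly bounded from $D(L^{1/2})$ to $H^1(S_j)$ and from $D(L)$ to $H^2(S_j)$. Here the mean on $S_j$ is controlled by $\|\bar w\|_\infty\le C\|L^{1/2}w\|$. By interpolation, $w$ is bounded in $H^{3/2}(S_j)\subset L^\infty(S_j)$. So $|w|\le K$ for $|y|<b$ and all $t$, with a uniform $K$.

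Test the equation for $w$ with $\zeta=(w-K(1+\omega))_+1_{y>0}$. By (3.5),
$$\tfrac12\tfrac d{dt}\|\zeta\|^2+a(\zeta,\zeta)+K\epsilon^{-2}\int\zeta\le C\|\zeta\|^2+CK\int\zeta .$$
Also $a(\zeta,\zeta)\ge(\epsilon B)^{-2}\|\zeta\|^2$. For small $\epsilon$ we get $\frac d{dt}\|\zeta\|^2\le-\|\zeta\|^2$. Since $\|\zeta\|$ is bounded on $\mathbb R$, it vanishes. Argue in the same way for $-w$ and for $y<0$. ∎

For $u\in\mathcal K_\epsilon$, put $w=L_0^{-1}PLu$. By Lemma 16, $Lu=f(u)-u_t$ is uniformly bounded. Proposition 9 and Lemma 10 therefore give
$$\sup_t\mathsf d(u(t),w(t))\le C\delta. \tag{6.4}$$
Since $\|\nabla_\epsilon\rho\|\le C$, replacing $w$ by $v$ changes $\mathsf d$ by at most
$$\|w-v\|_\infty+C\|q(w-v)'\|_\infty\le C\|L_0(w-v)\|. \tag{6.5}$$

**Proof of Theorem 1(b).** Take $u^m\in\mathcal K_{\epsilon_m}$ with $\delta_m\to0$. By (6.3), (6.4) and (C), a subsequence satisfies $w^m(0)\to v(0)$ in $Z_0$, for some $v\in\mathcal K_0$. Both $w^m(0)$ and $q\,\partial_xw^m(0)$ are bounded in $H^1$. They therefore converge uniformly to $v(0)$ and $q\,\partial_xv(0)$. So the left side of (6.5) tends to zero at $t=0$, and (6.4) gives $\mathsf d(u^m(0),v(0))\to0$. ∎

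**Proof of Theorem 1(c).** For the pairs given by Lemma 14, we have $L_0(w-v)=P(Lu-JL_0v)=O(\delta)$ by Lemma 15. Now (6.4) and (6.5) give (1.3).

Let $v=\varphi$ be an equilibrium. Hyperbolicity makes the second operator $T$ in the proof of Lemma 14 injective. So $\mathcal F$ has exactly one zero in $B(J\varphi,r)$. Its time translates are zeros in the same ball, so it is an equilibrium $\varphi_\epsilon$.

Conversely, apply Lemma 14 to an equilibrium $u$ and let $t\to\infty$. This places $u$ within $C\delta$ of some $J\varphi$, so $u=\varphi_\epsilon$. Thus $\varphi\mapsto\varphi_\epsilon$ is a bijection for small $\delta$.

Both gradient systems now have finitely many equilibria, so all bounded solutions converge as $t\to\pm\infty$. Letting $t\to\pm\infty$ in Lemma 14 shows that $\varphi$ connects to $\tilde\varphi$ if and only if $\varphi_\epsilon$ connects to $\tilde\varphi_\epsilon$. ∎

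**Proof of Corollary 4.**

(i) Pass to a weak-* limit $p$ of $g+h$; the primitives then converge uniformly. By Lemma 6, the increment of $x\mapsto R((0,x))$ over $I$ lies between $|I|/2B-C\epsilon$ and $|I|/4b+C\epsilon$. A subsequence therefore converges uniformly to $\int_0^x1/q$, for some $q$ with values in $[4b,2B]$.

(ii) We have $R((0,x))=\epsilon\mathcal R(0,x/\epsilon)$, where $\mathcal R$ is the resistance of the unscaled random channel. By Lemma 6, $\mathcal R$ is additive up to a deterministic constant. Kingman's subadditive ergodic theorem gives $\mathcal R(0,t)/t\to1/q$ almost surely. The limit is shift invariant, hence deterministic. Birkhoff's theorem gives the mass condition, with $p=\mathbb E(G+H)$.

(iii) In [AS], the stretched domain is a fixed smooth channel $Q\subset\mathbb R^d$ and $M$ is the cross-sectional mean. Rescale time so that the zero-order coefficient is $1$. Their resolvent estimate [AS, Proposition 4.1] is
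$$\|L^{1/2}(L^{-1}-EL_0^{-1}M)\|\le C\epsilon.$$
So Lemmas 13–15 apply with $J=E$, $P=M$ and $\delta=\epsilon$. For the resulting pairs,
$$u-Ev=(L^{-1}-EL_0^{-1}M)Lu+EL_0^{-1}M(Lu-EL_0v)$$
is $O(\epsilon)$ in the energy norm. In their unscaled notation, $\operatorname{dist}_{H^1(Q_\epsilon)}(\mathcal A_0,\mathcal A_\epsilon)\le C\epsilon^{(d+1)/2}$. ∎

## 7. Proof of Theorem 3

Here $p$, $q$ and $G_*$ are constants.

**(i)** Let $\varphi$ be a nonconstant equilibrium. By Theorems 1 and 2, there is $u\in\mathcal A_\epsilon$ with $\|\nabla_\epsilon u-q\varphi'\nabla_\epsilon\rho\|\to0$. Since $\Omega^\flat\subset\Omega$, expanding the square and using Lemma 6 and Section 4 gives
$$\|\nabla_\epsilon(\rho-\rho^\flat)\|^2_{L^2(\Omega^\flat)}\le\ell_{(0,1)}(\rho^\flat)-\ell_{(0,1)}(\rho)\to0.$$
By Lemma 8, we may further replace $q\rho^\flat$ by $x+\epsilon\psi(x/\epsilon,y)$, where $\psi$ is the minimiser on the cell $Y$. Taking vertical components, we obtain
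$$\big\|\partial_y\big(u-\epsilon\varphi'(x)\psi(x/\epsilon,y)\big)\big\|_{L^2(\Omega^\flat)}=o(\epsilon).$$

Let $\psi^\perp$ be $\psi$ minus its mean on vertical sections. By the vertical Poincaré inequality and periodic averaging, the $L^2(\Omega^\flat)$-distance from $u$ to the functions of $x$ alone is
$$\epsilon\big(l_h^{-1/2}\|\varphi'\|_{L^2(0,1)}\|\psi^\perp\|_{L^2(Y)}+o(1)\big).$$
If $\psi^\perp=0$, then $\psi$ is a periodic harmonic function of $z$ alone, hence constant. Constancy of the flux then forces $H$ to be constant. So $\psi^\perp\ne0$, and $\Delta_\epsilon\ge c\epsilon$.

**(ii)** *The conductivity shifts by at least $c\theta$.* Now $q=H+G_*$, and $\Omega$ has period $l_g\epsilon^\alpha$. Let $q_\epsilon$ be its constant $q_\#$ from Lemma 8. For the coefficients $(p,q_\epsilon)$ we have $\delta\le C\epsilon$. Theorem 2 then gives $q_\epsilon\to q$.

Choose an interval $S\subset(0,l_g)$ with $\inf_SG>G_*$. Use the variables $(x/\epsilon^\alpha,(y+G_*)/\theta)$, where $\theta=\epsilon^{\alpha-1}$, and divide the periodic function by $\epsilon^\alpha$. In the flat part $y>-G_*$, the cross term in the energy vanishes by periodicity. Discarding nonnegative terms, we get for small $\epsilon$
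$$q_\epsilon\ge q+\frac\theta{l_g}\inf_\psi\int_{S\times(-1,1)}\big|\nabla\psi+1_{S\times(-1,0)}\mathbf e_1\big|^2=q+c\theta. \tag{7.1}$$
Here $c>0$, because gradients form a closed subspace of $L^2$ and $1_{S\times(-1,0)}\mathbf e_1$ has nonzero curl.

*The attractor detects this shift.* Put $D_0=q/p$ and fix $\lambda\in(\pi^2D_0,4\pi^2D_0)$. Let $f(s)=s+\lambda(s-s^3)$ on $[-1,1]$. Extend it so that $f,f',f''$ are bounded and $s(f(s)-s)<0$ for $|s|>1$. For $D$ near $D_0$, solutions on the one-dimensional attractor $\mathcal A_0(D)$ satisfy $|v|\le1$ and
$$v_t=Dv_{xx}+\lambda(v-v^3).$$
By the classical phase-plane analysis [CI], the equilibria are $0$, $\pm1$ and $\pm\varphi_D$, and all are hyperbolic. The function $\varphi_D$ is odd about $x=1/2$. It is the unique positive steady state on $(0,1/2)$ with a Neumann condition at $0$ and a Dirichlet condition at $1/2$. Such an $f$ also satisfies the hypotheses on equilibria in (i).

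Write a solution on the attractor as $v=m+o$, with $m$ even and $o$ odd about $1/2$. Then
$$o_t=Do_{xx}+\lambda(o-o^3-3m^2o).$$
So $|o|$ is a subsolution of the Neumann–Dirichlet problem on $(0,1/2)$. Compare it with the solution that starts from $1$ at time $-T$, and let $T\to\infty$. This gives $|o|\le\varphi_D$. With $\Lambda(v)=\int_0^1v\cos\pi x\,dx$, it follows that
$$\max_{\mathcal A_0(D)}\Lambda=\Lambda(\varphi_D). \tag{7.2}$$

On $(0,1/2)$, the derivative $\dot\varphi=\partial_D\varphi_D$ satisfies
$$\big(-D\partial_x^2-\lambda(1-3\varphi_D^2)\big)\dot\varphi=\varphi_D''<0.$$
This operator has a positive principal eigenvalue, because $\varphi_D>0$ lies in the kernel of $-D\partial_x^2-\lambda(1-\varphi_D^2)$. Hence $\dot\varphi<0$, and $\partial_D\Lambda(\varphi_D)<0$.

Finally, apply Theorem 1(c) with the coefficient $q_\epsilon$, using the uniformity of its constants. Every $u\in\mathcal A_\epsilon$ is within $C\epsilon$ of $E\mathcal A_0(q_\epsilon/p)$. By (7.1) and (7.2),
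$$\|u-E\varphi_{D_0}\|\ge c\big(\Lambda(\varphi_{D_0})-\Lambda(\varphi_{q_\epsilon/p})\big)-C\epsilon\ge c\epsilon^{\alpha-1}-C\epsilon .$$
Since $\alpha<2$ and $\varphi_{D_0}\in\mathcal A_0$, this proves (ii). ∎
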